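\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof: }}{ $\Box$\par\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Out}[1]{\operatorname{Out}(F_{#1})}
\newcommand{\Aut}[1]{\operatorname{Aut}(F_{#1})}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}

\title{Twisted $i$-dimensional homology classes of $\Aut{n}$ die after $2i+2$ stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The homology of $\Aut{n}$ with coefficients in a reduced polynomial functor is stably trivial, by a theorem of Djament and Vespa, but the rank at which it becomes trivial grows with the degree of the functor. We show that over $\Q$ the lifetime of a class is bounded independently of both the functor and the rank: $2i+2$ stabilizations kill all of $H_i$. For $i=0$ this is sharp in every rank. With trivial coefficients, a positive-dimensional class carried by the stabilizer of a flag of free factors has lifetime bounded in terms of the largest step in the flag, and for the triangular group two stabilizations suffice. The proofs rest on the Kashiwara--Vergne trace equation.
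\end{abstract}

\section{Introduction}

In \cite{DV} Djament and Vespa proved that the homology of $\Aut{n}$ is stably zero when the coefficients are given by a reduced covariant polynomial functor $T$ on free groups. The simplest such functors are the tensor powers of the abelianization $H=H_1(F_n;\Q)$. Others, such as the truncations of the group ring and the spaces of Jacobi diagrams \cite{Kat}, are non-split extensions on which $\Aut{n}$ does not act through $\operatorname{GL}_n(\Z)$. With trivial rational coefficients the stable homology also vanishes in positive dimensions, by Galatius's theorem \cite{Gal}. In either setting every class is eventually killed by the stabilization maps $\sigma\colon\Aut{n}\to\Aut{n+1}$, and one would like to know how long this takes.

The general answers come from homological stability. If $T$ has degree $d$, then $H_i(\Aut{n};T(F_n))$ is stable, hence zero, for $n\geq 2i+d+3$ \cite{RWW}. A vanishing range must depend on $d$, since $H_0(\Aut{n};H^{\otimes 2n})\neq 0$ for all $n$. Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW} found a much better range for irreducible algebraic representations of $\operatorname{GL}_n$. Their theorem implies that when $T$ is a Schur functor of $H$, an $i$-dimensional class dies after about $2i$ stabilizations. For a general functor, however, one has to apply this to each layer of a filtration in turn, and the resulting bound again grows with $d$. This leaves open whether there is any bound valid for all polynomial functors, even in dimension zero.

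For trivial coefficients, Hatcher and Vogtmann's stability theorem \cite{HV2} gives a bound which is linear in $i$. Some particular classes are known to do much better. Conant and Vogtmann \cite{CV} showed that the Morita classes are killed by one stabilization, and Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV} extended this to classes assembled from a positive-dimensional class of a rank one graph.

In this article we remove the dependence on the functor completely. We prove (Theorem~\ref{twisted}) that for every reduced polynomial functor $T$ with values in rational vector spaces, and for all $n$ and $i$, the map
$$H_i(\Aut{n};T(F_n))\to H_i(\Aut{n+2i+2};T(F_{n+2i+2}))$$
is zero. We also construct, in every rank, a class in $H_0$ which survives one stabilization (Theorem~\ref{sharp}). Thus the bound is sharp for $i=0$, and the behavior of the Morita classes is not shared by all twisted classes.

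The same argument gives bounds for trivial coefficients which involve neither $n$ nor $i$. If a positive-dimensional class is carried by a subgroup preserving a flag of free factors whose ranks increase by at most $r$ at each step, then it dies after $4r-2$ stabilizations (Corollary~\ref{steps}). In particular two stabilizations kill everything carried by the triangular group, which has the same virtual cohomological dimension as $\Aut{n}$. We deduce that every positive-dimensional class of $\Out{n}$ carried by a subgroup of polynomially growing elements has a lift to $\Aut{n}$ which dies after two stabilizations (Corollary~\ref{pg}). We do not decide whether a fixed number of stabilizations kills \emph{all} positive-dimensional rational homology of $\Aut{n}$.

The mechanism is that two new generators $y,z$ can be used to erase an old generator $x$. Modulo any power of the augmentation ideal, $x$ becomes equal to $1$ in the coinvariants of four explicit automorphisms of $\langle x,y,z\rangle$, all of which fix $x$. The identity needed for this follows from the second Kashiwara--Vergne equation \cite{KV,AM,AT}.

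\section{Coefficients and chain complexes}

In this section we describe our coefficient systems, and show that taking the homology of the automorphisms which fix a free factor produces new coefficient systems of the same kind. All vector spaces are over $\Q$, all free groups are finitely generated, and $I$ denotes the augmentation ideal of a rational group ring.

\begin{definition}
Let $T$ be a covariant functor from free groups and all homomorphisms to vector spaces. For a decomposition $F=G_0*G_1*\cdots*G_{d+1}$, let $p_j\colon F\to F$ kill $G_j$ and fix the other factors. Then $T$ is \emph{polynomial of degree at most $d$} if
$$\prod_{j=1}^{d+1}\big(1-T(p_j)\big)=0$$
for every such decomposition. It is \emph{reduced} if $T(1)=0$.
\end{definition}

This is the usual condition that the $(d+1)$-st cross effect vanishes. The $p_j$ are commuting idempotents, so the product is an idempotent. It follows that the condition passes to subquotients and extensions. The trivial endomorphism of $F$ splits any functor naturally as $T=T(1)\oplus\widetilde T$, with $\widetilde T$ reduced.

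\begin{lemma}\label{passi}
Let $T$ have degree at most $d$, let $F=G*\langle x\rangle$ and fix $v\in T(F)$ and $f\colon G\to F'$. For $w\in F'$ let $f_w\colon F\to F'$ be the extension of $f$ sending $x$ to $w$. Then the linear map $\theta\colon\Q[F']\to T(F')$ given by $\theta(w)=T(f_w)v$ vanishes on $I^{d+1}$.
\end{lemma}

\begin{proof}
The ideal $I^{d+1}$ is spanned by the elements $w_0(w_1-1)\cdots(w_{d+1}-1)$. Let $E=(G*\langle t_0\rangle)*\langle t_1\rangle*\cdots*\langle t_{d+1}\rangle$. Define $a\colon F\to E$ to be the identity on $G$ with $a(x)=t_0t_1\cdots t_{d+1}$, and define $b\colon E\to F'$ to be $f$ on $G$ with $b(t_j)=w_j$. The value of $\theta$ on the given element is $T(b)\prod_{j\geq 1}(1-T(p_j))\,T(a)v=0$.
\end{proof}

Now let $A_k(F)$ be the group of automorphisms of $F*F_k$ which fix $F$ pointwise. Groups of this kind also appear in \cite{DV}. A homomorphism $f\colon F\to F'$ induces $A_k(f)\colon A_k(F)\to A_k(F')$, where $A_k(f)(\phi)$ fixes $F'$ and agrees with $(f*\id)\circ\phi$ on $F_k$. This respects composition because
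$$A_k(f)(\phi)\circ(f*\id)=(f*\id)\circ\phi.$$
The same equation shows that, for a fixed functor $T$, the bar complex and its homology
$$\mathfrak C_k(F)=C_*\big(A_k(F);T(F*F_k)\big),\qquad M_{k,q}(F)=H_q(\mathfrak C_k(F))$$
are functors of $F$. Stabilization gives natural chain maps $\sigma\colon\mathfrak C_k\to\mathfrak C_{k+1}$. These preserve the reduced summands $\widetilde{\mathfrak C}_k$, whose homology is $\widetilde M_{k,q}$.

\begin{proposition}\label{poly}
If $T$ is polynomial of degree at most $d$, then $M_{k,q}$ is polynomial of degree at most $d+2k$.
\end{proposition}

\begin{proof}
We may assume that $k\geq 1$ and $F\neq 1$. Consider finite connected graphs $G$ of rank $k$ with a basepoint $b$, in which all other vertices have valence at least $3$. The set $h(G)$ of half-edges at $b$ has at most $2k$ elements. A \emph{marking} is an isomorphism $F*\pi_1(G,b)\to F*F_k$ which is the identity on $F$. An element $(g_h)\in F^{h(G)}$ acts on $F*\pi_1(G,b)$ by a \emph{twist}: it fixes $F$, and sends a loop $\gamma$ which leaves $b$ along $h$ and first returns along $h'$ to $g_h^{-1}\gamma g_{h'}$. We identify marked graphs which differ by a twist and a basepoint-preserving graph isomorphism.

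Let $S(F)$ be the complex with one $p$-simplex for each marked graph together with a chain of $p$ nonempty forests. This is the spine of the outer space of the free product $F*F_k$, with $F$ as the only vertex group, and Guirardel and Levitt proved that it is contractible \cite{GL1,GL2}. The group $A_k(F)$ acts by changing the marking. Each orbit of simplices has a representative whose marking is of the form $\id*m$ with $m\colon\pi_1(G,b)\to F_k$. Its stabilizer is $F^{h(G)}\rtimes\Sigma$, where $\Sigma$ is the finite group of automorphisms of $(G,b)$ preserving the forests. We get a spectral sequence \cite[VII.7]{Bro} converging to $M_{k,*}(F)$, whose $E^1$ term is a finite sum of groups
$$H_q\big(F^{h(G)}\rtimes\Sigma;\,N\big)=H_q\big(F^{h(G)};N\big)_\Sigma,\qquad N=T(F*F_k).$$

An endomorphism $f$ of $F$ acts on markings by composing their restrictions to $\pi_1(G,b)$ with $f*\id$. This gives a simplicial map of $S(F)$ which is equivariant with respect to $A_k(f)$. It fixes our representatives, and on their stabilizers it is $f^{h(G)}\rtimes\id$. So $f$ acts on the spectral sequence.

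Now write $F=G_0*\cdots*G_{d+2k+1}$, choose a basis of $F$ adapted to this decomposition, and let $e=\prod_{j\geq1}(1-p_j)$. We compute $H_q(F^{h(G)};N)$ from the tensor power of the resolution $0\to I\to\Q[F]\to\Q\to0$, in which $I$ is free on the elements $x-1$ with $x$ in the basis. The chains are spanned by elements $\big(\bigotimes_h b_h\big)\otimes v$ with $v\in N$, where each $b_h$ is either $1$ or some $x-1$. At most $2k$ of the factors $G_j$ contain a basis element occurring in the $b_h$. Hence at least $d+1$ of the $p_j$ fix all the $b_h$ and act on this chain through $v$ alone. Since $T$ has degree at most $d$, the chain is killed by $e$.

Thus $e$ is zero on $E^1$, so it is nilpotent on $M_{k,q}(F)$. Being an idempotent, it is zero.
\end{proof}

\section{Adding two generators}

In this section we show that $\sigma^2\colon\widetilde{\mathfrak C}_k(F)\to\widetilde{\mathfrak C}_{k+2}(F)$ induces zero on homology. We begin with an identity among power series, translate it into a statement about the group ring of $F_3$, and then apply Lemma~\ref{passi}.

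\subsection{The trace equation}

Let $R=\Q\langle\langle Y,Z\rangle\rangle$ be the algebra of noncommutative power series and $L\subset R$ the space of Lie series. Set
$$y=e^Y,\qquad z=e^Z,\qquad W=\log(yz),\qquad \beta(t)=\frac{t}{e^t-1}.$$
For $u\in L$, define $\partial_Yu,\partial_Zu\in R$ by $u=(\partial_Yu)Y+(\partial_Zu)Z$. We write $r\equiv r'$ if $r-r'$ lies in $[Y,R]+[Z,R]$, that is, if $r$ and $r'$ agree as series of cyclic words. In particular $rr'\equiv r'r$.

The Kashiwara--Vergne conjecture \cite{KV} was proved by Alekseev and Meinrenken \cite{AM}. A second proof, in the language of cyclic words, is due to Alekseev and Torossian \cite{AT}. We need only the second of its two equations: \emph{there are $A,B\in L$ such that}
\begin{equation}\label{kv}
Y\partial_YA+Z\partial_ZB\ \equiv\ \tfrac12\big(\beta(Y)+\beta(Z)-\beta(W)-1\big).
\end{equation}
In each degree this is a linear system with rational coefficients, so a real solution gives a rational one.

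Introduce a third variable $X$, and let $R$ act on $\Q\langle\langle X,Y,Z\rangle\rangle$ by $Y\cdot m=[Y,m]$ and $Z\cdot m=[Z,m]$. Note that $r\mapsto r\cdot X$ is injective. Let $\delta_1,\ldots,\delta_4$ be the continuous derivations determined by
\begin{equation}\label{deltas}
\delta_1y=Xy,\qquad \delta_2z=Xz,\qquad \delta_3Z=[Y,Z],\qquad \delta_4Y=[Z,Y],
\end{equation}
each of which kills the other two variables. We will use the standard formula for the derivative of the exponential: if $V$ is a Lie series and $\delta(e^V)=Xe^V$, then $\delta V=\beta(\ad V)X$. In particular $\delta_1Y=\beta(Y)\cdot X$.

Since $\partial_Y[a,b]=a\,\partial_Yb-b\,\partial_Ya$ for $a,b\in L$, induction on the length of a bracket gives $\delta_1u=(\partial_Yu)\cdot\delta_1Y$ for $u\in L$. The same holds for $\delta_2$ and $Z$. Therefore
$$\delta_1u=(D_yu)\cdot X,\qquad \delta_2u=(D_zu)\cdot X,$$
where $D_yu=(\partial_Yu)\beta(Y)$ and $D_zu=(\partial_Zu)\beta(Z)$. These are Fox derivatives written in exponential coordinates. Their relation to the Kashiwara--Vergne problem is also used in \cite{AKKN}.

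\begin{lemma}\label{one}
The subspace $K=D_yL+D_zL+[Y,R]+[Z,R]$ of $R$ contains $1$.
\end{lemma}

\begin{proof}
We have $D_yY=\beta(Y)$ and $D_zZ=\beta(Z)$. Since $\delta_1(yz)=Xyz$, we also have $D_yW=\beta(W)$. So these three series lie in $K$.

For any $A\in L$ let $u=yAy^{-1}-A$, which is again in $L$. Then $\delta_1u=[X,yAy^{-1}]+(y-1)\cdot\delta_1A$, so
$$D_yu=-yAy^{-1}+(y-1)(\partial_YA)\beta(Y)\ \equiv\ -A+Y\partial_YA,$$
where we have used $\beta(Y)(y-1)=Y$. Thus $Y\partial_YA-A\in K$, and by symmetry $Z\partial_ZB-B\in K$ for any $B\in L$.

Taking $A=Z$ and $B=Y$ shows that $Y,Z\in K$. A Lie series is congruent to its linear part, so $L\subset K$. Hence $K$ contains $Y\partial_YA$ and $Z\partial_ZB$ for all $A,B\in L$. Every term of (\ref{kv}) other than the constant is now known to be in $K$, so the constant is too.
\end{proof}

\subsection{Erasing a generator}

Let $\phi_1,\ldots,\phi_4$ be the following automorphisms of the free group $\langle x,y,z\rangle$, each of which fixes the other two generators:
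$$\phi_1\colon y\mapsto xy,\qquad \phi_2\colon z\mapsto xz,\qquad \phi_3\colon z\mapsto yzy^{-1},\qquad \phi_4\colon y\mapsto zyz^{-1}.$$

\begin{lemma}\label{erase}
For every $d$, the element $x-1$ of $U=\Q[\langle x,y,z\rangle]/I^{d+1}$ lies in $\sum_{j=1}^4(\phi_j-1)U$.
\end{lemma}

\begin{proof}
Setting $x=e^X$, $y=e^Y$ and $z=e^Z$ identifies $U$ with the quotient of $\Q\langle\langle X,Y,Z\rangle\rangle$ by the terms of degree greater than $d$. Each $\phi_j$ is unipotent on $I/I^2$, and therefore on $U$. So $\log\phi_j$ is a derivation of $U$ whose image is contained in $(\phi_j-1)U$. Its value on an element $m$ is the coefficient of $s$ in $\phi_j^s(m)$, which is a polynomial in $s\in\Z$. For instance $\phi_1^s(y)=e^{sX}y$. Evaluating on the generators in this way shows that $\log\phi_j$ is the derivation $\delta_j$ of (\ref{deltas}).

By Lemma~\ref{one} we can write $1=D_yu_1+D_zu_2+[Y,r_1]+[Z,r_2]$. On $R$ the derivations $\delta_3$ and $\delta_4$ are $\ad Y$ and $\ad Z$, and both kill $X$. So applying this identity to $X$ gives
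$$X=\delta_1u_1+\delta_2u_2+\delta_3(r_1\cdot X)+\delta_4(r_2\cdot X).$$
Now multiply on the right by $(e^X-1)/X$. This series is killed by every $\delta_j$, so it can be moved inside each term. We obtain $x-1\in\sum_j\delta_jU$.
\end{proof}

\begin{proposition}\label{hzero}
Let $T$ be a reduced polynomial functor, $F$ a free group and $F'=F*\langle y,z\rangle$. Then the map from $T(F)$ to the coinvariants $T(F')_{A_2(F)}$ is zero.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_n$ be a basis of $F$, and let $p_i$ be the endomorphism which kills $x_i$ and fixes the other basis elements. Fix $i$ and $v\in T(F)$, and put $x=x_i$. For $w\in\langle x,y,z\rangle$ let $f_w\colon F\to F'$ send $x$ to $w$ and fix the other basis elements. If $T$ has degree at most $d$, then by Lemma~\ref{passi} the formula $\theta(w)=T(f_w)v$ defines a linear map $U\to T(F')$.

Extend each $\phi_j$ by the identity to an element of $A_2(F)$. Then $\phi_j\circ f_w=f_{\phi_j(w)}$, so $\theta\circ\phi_j=T(\phi_j)\circ\theta$. By Lemma~\ref{erase}, the elements $\theta(x)=v$ and $\theta(1)=T(p_i)v$ have the same image in the coinvariants. Applying this for $i=1,\ldots,n$ in turn, $v$ has the same image as $T(p_n\cdots p_1)v$. This is zero because $p_n\cdots p_1$ factors through the trivial group.
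\end{proof}

\begin{proposition}\label{ghost}
For any polynomial functor $T$, reduced or not, the map $\sigma^2\colon\widetilde M_{k,q}(F)\to\widetilde M_{k+2,q}(F)$ is zero for all $k$, $q$ and $F$.
\end{proposition}

\begin{proof}
Write $F_{k+2}=F_k*\langle y,z\rangle$ and $F'=F*\langle y,z\rangle$. Then $F*F_{k+2}=F'*F_k$, and $A_k(F')$ is a subgroup of $A_{k+2}(F)$. The map $\sigma^2$ factors as
$$M_{k,q}(F)\to M_{k,q}(F')\to M_{k+2,q}(F),$$
where the first arrow is induced by the inclusion $F\subset F'$.

If $\alpha\in A_2(F)\subset\aut(F')$, then $A_k(\alpha)$ is conjugation by the element $\alpha*\id$ of $A_{k+2}(F)$, and $\alpha$ acts on the coefficients through this same element. A group acts trivially on its own homology, so the second arrow factors through the $A_2(F)$-coinvariants. By Proposition~\ref{poly} the functor $\widetilde M_{k,q}$ is reduced and polynomial, and Proposition~\ref{hzero} applies to it.
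\end{proof}

\section{Adding one generator}

In this section we show that two new generators are really needed. Call a function on a group \emph{polynomial} if its linear extension kills a power of $I$. Proposition~\ref{hzero} implies that an $\Aut{n+2}$-invariant polynomial function on $(F_{n+2})^n$ takes the same value at $(x_1,\ldots,x_n)$ as at $(1,\ldots,1)$. In rank $n+1$ we will separate these two points using the second-order term of the Reidemeister torsion of a presentation with $n$ relators. This is the term which appears in surgery formulas for the Casson invariant.

\begin{theorem}\label{sharp}
For every $n\geq1$ there is a reduced polynomial functor $T$ for which the map
$$\sigma\colon H_0(\Aut{n};T(F_n))\to H_0(\Aut{n+1};T(F_{n+1}))$$
is nonzero.
\end{theorem}

\begin{proof}
Let $F=F_{n+1}$, and let $\mathcal O$ be the ring of polynomial functions of $w=(w_1,\ldots,w_n)\in F^n$. It is the polynomial ring on the coordinates of the Lie series $\log w_a$, and the exponent sums are among these variables. Define $\varphi_w\colon F\to\Z$ by $\varphi_w(v)=\det(w_1,\ldots,w_n,v)$, the determinant being taken in the abelianization. The functions $\varphi_i(w)=\varphi_w(x_i)$ are the signed maximal minors of a generic $n\times(n+1)$ matrix, so they are pairwise coprime in $\mathcal O$.

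Let $J(w;h)$ be the matrix of Fox derivatives $\partial w_a/\partial x_i$ \cite{Fox}, evaluated at the character $v\mapsto e^{h\varphi_w(v)}$. Fox derivatives take $I^{m+1}$ into $I^m$, so the entries of $J$ lie in $\mathcal O[[h]]$. Let $D_i$ be the signed maximal minors of $J$, so that $D_i=\varphi_i$ modulo $h$, and let $t(w;h)$ be the column vector with entries $t_i=e^{h\varphi_i}-1$.

Since $\varphi_w(w_a)=0$, Fox's fundamental formula gives $Jt=0$. The vector $(D_i)$ is also in the kernel of $J$, which has rank $n$. Hence $hD_i=\Theta t_i$ for some $\Theta$ independent of $i$. Equivalently, $\varphi_i\Theta=D_i\,\beta(h\varphi_i)$. Since $\varphi_1$ and $\varphi_2$ are coprime, $\Theta$ lies in $\mathcal O[[h]]$, and its constant term is $1$. For every row vector $\rho$ we have
\begin{equation}\label{torsion}
h\det\begin{pmatrix}J\\ \rho\end{pmatrix}=\Theta\,\rho\,t.
\end{equation}
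Define $g\in\mathcal O$ to be the coefficient of $h^2$ in $\log\Theta$.

We claim that $g$ is invariant. Let $\alpha\in\aut(F)$ have determinant $\epsilon=\pm1$, and let $w'=\alpha(w)$. Then $\varphi_{w'}\circ\alpha=\epsilon\varphi_w$. Let $P$ be the Fox Jacobian of $\alpha$, evaluated at $e^{h\varphi_{w'}}$. The chain rule and the fundamental formula give
$$J(w';h)=J(w;\epsilon h)\,P,\qquad P\,t(w';h)=t(w;\epsilon h).$$
The determinant of $P$ comes from a unit of $\Z[\Z^{n+1}]$, so it equals $\pm e^{kh}$ for some $k\in\Z$. If $\varphi_w\neq0$, then applying (\ref{torsion}) at $w'$ to the rows $\rho P$ yields $\Theta(w';h)=\pm e^{kh}\Theta(w;\epsilon h)$. The sign is positive because the constant terms are $1$, and so $g(w')=g(w)$. Thus $\varphi_1\cdot(g\circ\alpha-g)=0$, and the claim follows because $\mathcal O$ is a domain.

At $w=(x_1^s,\ldots,x_n^s)$ with $s\neq0$ we have $\varphi_i=0$ for $i\leq n$ and $\varphi_{n+1}=D_{n+1}=s^n$. So $\Theta=\beta(hs^n)$ and $g=-s^{2n}/24$. Both sides of the last equation are polynomials in $s$, so it also holds for $s=0$. Therefore
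$$g(x_1,\ldots,x_n)=-\tfrac1{24},\qquad g(1,\ldots,1)=0.$$

Finally, choose $d$ so that $g$ kills $I^{d+1}$, and for a free group $G$ set $T(G)=I/I^{d+1}$, where $I\subset\Q[G^n]$. This functor is reduced. It is polynomial because it is filtered by quotients of tensor powers of $H_1(G;\Q)^{\oplus n}$. The function $g$ defines a functional on $H_0(\Aut{n+1};T(F_{n+1}))$ which is nonzero on the image of $(x_1,\ldots,x_n)-1\in T(F_n)$.
\end{proof}

\noindent{\bf Remark.} For $n=1$ an invariant can be written down directly. If $w\in\langle x,y\rangle$ and
$$\log w=aX+bY+c[X,Y]+p[X,[X,Y]]+q[Y,[X,Y]]+\cdots,$$
then $a^2+b^2+12(c^2-2bp+2aq)$ is unchanged by $x\leftrightarrow y$, by $x\mapsto x^{-1}$ and by $y\mapsto xy$. It equals $1$ on every primitive element and $0$ on the identity.

\section{Vanishing theorems}

We now pass from the groups $A_k(F)$ to subgroups of $\Aut{n}$ which act nontrivially on the free factor $F$. In this section $T$ is any polynomial functor, and we allow the constant functor $\Q$. For $\Gamma\subset\Aut{n}$, we say that a class in $H_i(\Gamma;T(F_n))$ \emph{dies after $s$ stabilizations} if its image in $H_i(\Aut{n+s};T(F_{n+s}))$ is zero. A group has \emph{dimension at most $j$} if its homology with coefficients in every rational module vanishes above dimension $j$. This property passes to subgroups, and $\Aut{r}$ has dimension at most $2r-2$ \cite{CuV}.

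Let $F_n=F*F_k$ and $\Lambda\subset\aut(F)$. The automorphisms which preserve $F$ and restrict to an element of $\Lambda$ form a group $\Pi=A_k(F)\rtimes\Lambda$. For $\phi\in\Pi$, let $\bar\phi\in\Pi$ be the free product of $\phi|_F$ with the automorphism of $F_k$ which $\phi$ induces after killing $F$. If $p\colon F_n\to F_n$ kills $F$ and fixes $F_k$, then $p\circ\phi=\bar\phi\circ p$. So $\phi\mapsto\bar\phi$ and $T(p)$ together induce an endomorphism $c\mapsto\bar c$ of $H_*(\Pi;T(F_n))$.

\begin{proposition}\label{split}
Let $c\in H_i(\Pi;T(F_n))$, and suppose that either $i\leq j$ or $\Lambda$ has dimension at most $j$. Then $c-\bar c$ dies after $2j+2$ stabilizations.
\end{proposition}

\begin{proof}
This is the familiar argument for composites of chain maps which vanish on homology (compare \cite{Kel}). By functoriality $\Lambda$ acts on each complex $\mathfrak C_l(F)$, and there are isomorphisms
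$$H_*\big(A_l(F)\rtimes\Lambda;\,T(F*F_l)\big)\cong H_*\big(\Lambda;\mathfrak C_l(F)\big)$$
compatible with stabilization. The trivial endomorphism of $F$ commutes with $\Lambda$, and for $l=k$ it induces the map $c\mapsto\bar c$. Hence $c-\bar c$ lies in the summand $H_i(\Lambda;\widetilde{\mathfrak C}_k(F))$.

For each $l$ there is a spectral sequence
$$E^2_{a,b}=H_a\big(\Lambda;\widetilde M_{l,b}(F)\big)\ \Longrightarrow\ H_{a+b}\big(\Lambda;\widetilde{\mathfrak C}_l(F)\big).$$
By hypothesis $E^2_{a,i-a}=0$ for $a>j$. So the associated filtration of the $i$-th homology has the form $0=\mathcal F_{-1}\subset\mathcal F_0\subset\cdots\subset\mathcal F_j=H_i$. By Proposition~\ref{ghost}, the map $\sigma^2$ from the $l$-th spectral sequence to the $(l+2)$-nd is zero on $E^2$. It therefore takes $\mathcal F_a$ into $\mathcal F_{a-1}$. After $j+1$ applications, $c-\bar c$ has become zero in the homology of $A_{k+2j+2}(F)\rtimes\Lambda$, which is a subgroup of $\Aut{n+2j+2}$.
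\end{proof}

\begin{theorem}\label{twisted}
For every reduced polynomial functor $T$ and all $n\geq 1$ and $i\geq 0$, every class in $H_i(\Aut{n};T(F_n))$ dies after $2i+2$ stabilizations.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{split} with $F=F_n$, $k=0$, $\Lambda=\Aut{n}$ and $j=i$. Here $p$ is the trivial endomorphism, so $T(p)=0$ and $\bar c=0$.
\end{proof}

To treat flags, let $F_n=C_1*\cdots*C_m$ and $B_t=C_1*\cdots*C_t$. A group which preserves every $B_t$ acts on the quotient of $B_t$ by the normal closure of $B_{t-1}$. We identify this quotient with $C_t$.

\begin{theorem}\label{flag}
Let $\Gamma\subset\Aut{n}$ preserve every $B_t$, and suppose that its image $\Lambda_t$ in $\aut(C_t)$ has dimension at most $j$ for each $t$. Then every class in $H_i(\Gamma;\Q)$ with $i>0$ dies after $2j+2$ stabilizations. So does every class in $H_*(\Gamma;T(F_n))$, for any reduced polynomial functor $T$.
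\end{theorem}

\begin{proof}
We split off the factors one at a time. Define $\rho_t\colon\Gamma\to\Aut{n}$ by letting $\Gamma$ act on $C_1,\ldots,C_t$ through $\Lambda_1,\ldots,\Lambda_t$, and on $C_{t+1}*\cdots*C_m$ through its action on the quotient of $F_n$ by the normal closure of $B_t$. Thus $\rho_0$ is the inclusion. Let $q_t\colon F_n\to F_n$ kill $B_t$ and fix the remaining factors, so that $q_t\circ\gamma=\rho_t(\gamma)\circ q_t$ for $\gamma\in\Gamma$. For any polynomial $T$ and any $c\in H_i(\Gamma;T(F_n))$, let $c_t\in H_i(\Aut{n};T(F_n))$ be the image of $c$ under $\rho_t$ and $T(q_t)$.

The group $\rho_{t-1}(\Gamma)$ preserves $C_t$ and acts on it through $\Lambda_t$. Take $F=C_t$ and $\Lambda=\Lambda_t$, and let $F_k$ be the free product of the other factors. Then $\overline{\rho_{t-1}(\gamma)}=\rho_t(\gamma)$ and $p\circ q_{t-1}=q_t$. By Proposition~\ref{split}, $c_{t-1}-c_t$ dies after $2j+2$ stabilizations. Summing over $t$, so does $c_0-c_m$, and it remains to consider $c_m$.

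If $T$ is reduced, then $T(q_m)=0$ and $c_m=0$. Suppose instead that $T=\Q$ and $i>0$. The map $\rho_m$ factors through $\Lambda_1\times\cdots\times\Lambda_m$. By the K\"unneth formula $c_m$ is a sum of products, each having a factor in some $H_a(\Lambda_t;\Q)$ with $0<a\leq j$. For such a product, adjoin the $2j+2$ new generators to $C_t$. The factor then maps to $H_a(\Aut{N};\Q)$ with $N\geq 2a+3$. This group is stable \cite{HV1}, hence zero \cite{Gal}, so the product dies.
\end{proof}

\begin{corollary}\label{steps}
If $\Gamma\subset\Aut{n}$ preserves a flag of free factors $1=B_0\subset\cdots\subset B_m=F_n$ whose ranks increase by at most $r$ at each step, then every positive-dimensional class in $H_*(\Gamma;\Q)$ dies after $4r-2$ stabilizations. In particular, two stabilizations suffice for the triangular group of all automorphisms
$$x_i\mapsto u_ix_iv_i,\qquad u_i,v_i\in\langle x_1,\ldots,x_{i-1}\rangle.$$
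\end{corollary}

\begin{proof}
Take $j=2r-2$ in Theorem~\ref{flag}.
\end{proof}

There is no stabilization map for $\Out{n}$, so for this group we ask instead whether a class has a short-lived lift to $\Aut{n}$.

\begin{corollary}\label{pg}
Let $\Gamma\subset\Out{n}$ be a subgroup all of whose elements have polynomial growth, and let $i>0$. Every class in the image of $H_i(\Gamma;\Q)\to H_i(\Out{n};\Q)$ lifts to a class in $H_i(\Aut{n};\Q)$ which dies after two stabilizations.
\end{corollary}

\begin{proof}
Let $c\in H_i(\Gamma;\Q)$. Any rational class is carried by a finitely generated subgroup, and then by each finite index subgroup of that group. A polynomially growing element which is trivial in $\operatorname{GL}_n(\Z/3)$ is unipotent in $\operatorname{GL}_n(\Z)$ \cite{BFH1}. So we may assume that $\Gamma$ is finitely generated and that its elements are unipotent on homology.

The Kolchin theorem of Bestvina, Feighn and Handel \cite[Theorem 1.1]{BFH2} now provides a marked graph $G$ with edges $E_1,E_2,\ldots$ and a lift $\rho$ of $\Gamma$ to the group of \emph{upper triangular} homotopy equivalences of $G$, taken up to homotopy relative to the vertices. These are the maps which fix every vertex and send each $E_l$ to $u_lE_lv_l$, where $u_l$ and $v_l$ are closed paths in $E_1\cup\cdots\cup E_{l-1}$. We take all paths to be reduced.

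For any homomorphism $\rho$ from $\Gamma$ to this group, let $[\rho]\in H_i(\Out{n};\Q)$ be the image of $c$. Let $V\subset H_i(\Out{n};\Q)$ be the subspace of classes having a lift which dies after two stabilizations. We show that $[\rho]\in V$ for every $\rho$. Call an edge \emph{idle} if it is fixed by $\rho(\Gamma)$ and never occurs in the image of another edge. Let $D$ be a set of idle edges such that $G-D$ is connected. The proof is by downward induction on $|D|$.

If $G-D$ is a tree, then all the $u_l$ and $v_l$ are trivial and $[\rho]=0$. Otherwise let $E$ be the first edge of $G-D$ which completes a circuit $x$ with earlier edges of $G-D$. The earlier edges form a forest, so they and $E$ are fixed by $\rho(\Gamma)$. Choose a basepoint $b$ on the circuit. Then
$$\pi_1(G,b)=\langle x\rangle*\pi_1(G-E,b),$$
and $\rho$ gives an action on this group which fixes $x$.

Define $\rho'$ by replacing each occurrence of $E$ in the image of another edge by the path in $x-E$ with the same endpoints. Since $E$ and this path are both fixed, $\rho'$ is again a homomorphism to the upper triangular group. On $\pi_1(G,b)$ we have $\rho'(\gamma)=\overline{\rho(\gamma)}$, taken with respect to $F=\langle x\rangle$. Proposition~\ref{split}, with $\Lambda$ trivial and $j=0$, shows that $[\rho]-[\rho']\in V$. The edges of $D\cup\{E\}$ are idle for $\rho'$ and their complement is connected, so $[\rho']\in V$ by induction.
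\end{proof}

\noindent{\bf Remark.} Theorem~\ref{sharp} shows that the bounds in Theorems~\ref{twisted} and~\ref{flag} cannot be lowered when $i=0$ and $j=0$ respectively. Its example depends on twisted coefficients. We do not know whether two stabilizations can be replaced by one in the statements about trivial coefficients, or whether the bound in Theorem~\ref{twisted} has to grow with $i$.

\end{document}
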